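# Truthful Generalized Assignment via Iterative Repacking

Claude

*Autonomous unpublished manuscript*

**Abstract**

In the generalized assignment problem among single-parameter agents, each agent owns an item that has a private value and a different size in each bin. Chekuri and Gamzu obtained a deterministic truthful $(2+\epsilon)$-approximate mechanism for this problem by packing the bins one after another with a loser-independent knapsack algorithm. The factor 2 is inherent in that approach, even with an exact knapsack algorithm.

We give a deterministic polynomial-time truthful mechanism with approximation ratio $1.88$. It remains truthful when each agent also has a private demand that scales its sizes. The mechanism is an instance of a framework that we call iterative repacking, in which a packed item may later move to another bin but is never discarded. The framework reduces both truthfulness and approximation to conditions on a single bin, and it contains iterative packing as a special case.

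## 1 Introduction

When agents are single-parameter or single-minded, the design of a truthful mechanism amounts to the design of a monotone algorithm: a winning agent must still win after improving its bid [15, 3]. Many approximation techniques are not monotone. A small change in one bid may alter a rounding or a local search everywhere, and nothing protects the agent who made the change.

Chekuri and Gamzu [5] showed how to avoid this difficulty in assignment problems. They call a single bin algorithm *loser-independent* if an improved losing bid either becomes a winning bid or has no effect on the outcome. Their main theorem states that packing the bins in sequence with a monotone and loser-independent algorithm is again monotone. If the single bin algorithm is $\alpha$-approximate, the resulting ratio is $\alpha+1$. For the generalized assignment problem this gives $2+\epsilon$. To our knowledge, no better deterministic truthful mechanism has been published for an unbounded number of bins, although the ratio $e/(e-1)\approx 1.582$ is attainable without incentives [12].

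### 1.1 Our results

Our main result is that the factor 2 can be beaten.

**Theorem 1.1.** *There is a deterministic polynomial-time truthful $1.88$-approximation mechanism for the generalized assignment problem among single-parameter agents. The same holds for single-minded agents whose sizes are public multiples of a private demand.*

The single-minded version includes multiple knapsack with public assignment restrictions and private sizes.

**The framework.** In *iterative repacking*, a bin that packs an item posts a *rebate* for it, which is roughly the amount for which it is willing to let another bin take the item. A bin that loses items may pack new ones. We show that this process is monotone if each bin acts in a loser-independent way. We also show that it is $(\rho+\epsilon)$-approximate if each bin maintains one inequality, which we call $\rho$-safety. With all rebates equal to zero we recover the theorem of [5] and its ratio. Most of the work lies in finding a safe strategy for a knapsack with $\rho<2$.

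**Small items.** If no item takes more than an $s$ fraction of a bin in which it fits, a much simpler strategy has ratio $1/(1-s)+\epsilon$. For $s<1/e$ and small $\epsilon$, this is below $e/(e-1)$.

**What we do not achieve.** The natural goal is a deterministic truthful ratio of $e/(e-1)+\epsilon$, for knapsacks or even for arbitrary bin constraints. We neither prove nor refute that it is attainable. We do show in Section 4 that safety cannot certify a ratio below $1.754$ for knapsacks, or below 2 for arbitrary bin constraints.

### 1.2 Related work

For a constant number of bins, Briest, Krysta and Vöcking [3] gave a monotone approximation scheme. For an unbounded number, the work that we know of after [5] uses randomization. Following Lavi and Swamy [14], Azar et al. [1] gave a 2-approximation that is truthful in expectation. Fadaei and Bichler [9] obtained the ratio $e/(e-1)+\epsilon$ with approximate truthfulness in expectation. Both results allow values that depend on the bin, but neither gives a deterministic mechanism. One may also run the algorithm of [5] on a random order of the bins. With an exact single bin algorithm, the analysis of Buchbinder et al. [4] then gives a universally truthful mechanism with ratio $1/0.5096\approx1.963$.

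Without incentives, the problem is APX-hard even when values do not depend on the bin [6]. A 2-approximation follows from the work of Shmoys and Tardos [16]. Fleischer et al. [12] achieved $e/(e-1)$, and Feige and Vondrák [11] improved on this slightly. For arbitrary bin constraints the problem contains maximum coverage, so $e/(e-1)$ cannot be improved unless P = NP [10].

Several of our ingredients are borrowed. The coupling argument behind monotonicity is that of [5]. Passing items between bins under monotonically changing prices is the idea of the auction algorithms for bipartite matching [8, 2]. Bins also take items from one another in the local search of [12] and in the local ratio algorithm of Cohen, Katzir and Raz [7], whose ratio is $\alpha+1$. Our approximation argument is weak duality for the configuration linear program, and we round profits in the manner of [13, 3]. The new elements are the use of rebates in a process that never discards an item, and the knapsack strategy of Section 3.

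## 2 The General Setting

An instance of the *separable assignment problem* has a set $U$ of $n$ items and $m$ bins. Bin $j$ has a downward closed family $I_j\subseteq 2^U$ of feasible sets, and item $i$ has a positive integer value $v_i$. We seek disjoint sets $S_j\in I_j$ of maximum total value. This maximum is denoted by OPT.

In the *generalized assignment problem*, item $i$ has a positive rational size $w_{ij}$ in bin $j$. We normalize capacities, so that $I_j=\{S:\sum_{i\in S}w_{ij}\le 1\}$. For a vector $z$ indexed by items we write $z(S)=\sum_{i\in S}z_i$.

### 2.1 Preliminaries

Every item belongs to a different agent. A *single-parameter* agent bids its value, and all other data are public. A *single-minded* agent bids a demand $d_i$ and a value $v_i$. Its sizes are $w_{ij}=a_{ij}d_i$, where the rates $a_{ij}>0$ are public and an infinite rate forbids the assignment. Such an agent obtains its value if it is served with at least its true demand.

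An agent is *selected* if its item is packed, in which case it receives exactly the space that its bid asks for. An agent *improves* its bid if its value does not decrease and none of its sizes increases.

**Definition 2.1.** An algorithm is *monotone* if a selected agent remains selected whenever it improves its bid and the other bids are unchanged.

**Theorem 2.2.** ([15, 3]) *Given a monotone algorithm, charge each selected agent the least value with which it would still be selected, and charge the other agents nothing. The resulting mechanism is truthful.*

These payments can be found by binary search. It therefore suffices to design a monotone polynomial-time algorithm.

### 2.2 A motivating example

Consider two bins and a small $\eta>0$. (We allow fractional values in examples.) Item $a$ has value $1+\eta$ and size $1/2$ in both bins. Item $b$ has value 1, fills the first bin, and does not fit in the second. Iterative packing puts $a$ in the first bin and leaves the second bin empty, so it loses a factor close to 2. There is a simple repair: move $a$ to the second bin and pack $b$. No selected agent is harmed by this.

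Now add an item $z$ of value $\eta$ that has size $1/2$ in the first bin and does not fit in the second. The first bin packs $\{a,z\}$, and after $a$ moves, $z$ still blocks $b$. We would like to discard $z$, but doing so breaks the argument for monotonicity. That argument compares two executions only until the deviating agent is first packed, and it needs the agent to be safe from then on.

A bin must therefore expect to be left with an arbitrary subset of what it packed. It can protect itself in two ways. It can favor bundles with few items, and it can retain part of the credit for each item that it gives away.

### 2.3 A sufficient condition

Fix $\epsilon>0$ such that $1/\epsilon$ is an integer. The algorithm maintains the set $H_j$ of items in bin $j$, a *weight* $u_i$ for every item, and a *rebate* $r_i$ for every packed item. Initially the bins are empty and $u_i=v_i$.

A *move* of bin $j$ consists of the following steps.

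1. The bin chooses a nonempty set $T\subseteq U\setminus H_j$ of items of positive weight such that $H_j\cup T\in I_j$. These items are placed in bin $j$, and leave the bins that held them, if any.
2. The bin chooses a rebate $r_i\in[0,u_i]$ for each $i\in T$. It may also lower the rebates of items that it already held.
3. Whenever $r_i$ is set or lowered, $u_i$ becomes the largest multiple of $\epsilon v_i$ that is strictly below $r_i$, or 0 if $r_i=0$.

Thus weights never increase, items of weight 0 never move, and every packed item satisfies
$$r_i-\epsilon v_i\le u_i\le r_i. \tag{1}$$

The *history* consists of the moves made so far and the bids of the agents selected so far. A *strategy* for a bin maps the history and the bids of the unselected agents to a *response*, which is either a move or a decision to stay idle. A move may carry a label that the strategy uses as memory. The label is part of the response.

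---
**Algorithm 1** IterativeRepacking

**Input:** The bids, and a strategy for each bin
**Output:** An assignment of items to bins

1. $H_j\leftarrow\emptyset$ for every bin $j$, and $u_i\leftarrow v_i$ for every item $i$
2. **while** the strategy of some bin responds with a move **do**
3. &emsp;execute the move of the lowest-indexed such bin
4. **return** $H_1,\dots,H_m$

---

Each time an item is placed in a bin, its weight drops by at least $\epsilon v_i$. Hence there are at most $n/\epsilon$ moves.

**Definition 2.3.** A strategy is *loser-independent* if the following holds for every history and every unselected agent $i$. When $i$ improves its bid, the new response either is a move that packs $i$ or is identical to the old response.

In particular, if the old response packs $i$, then so does the new one. The definition thus combines the two requirements that [5] places on a single bin algorithm.

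**Theorem 2.4.** *If the strategy of every bin is loser-independent, then algorithm IterativeRepacking is monotone.*

**Proof.** Compare two executions, in the second of which agent $i$ has improved its bid. Suppose that $i$ is not selected in the second execution. Since packed items are never discarded, no move of that execution packs $i$.

Assume that the two executions have the same history at the start of some iteration, and query the bins in order of index until one responds with a move. In the second execution none of these responses packs $i$. By Definition 2.3, they are all identical to the responses in the first execution. Hence both executions stop, or both make the same move. By induction they coincide, and $i$ is not selected in the first execution either. ∎

The next lemma describes a convenient way to obtain loser-independence.

**Lemma 2.5.** *Suppose that each history determines an ordered list of candidates. Each candidate consists of a set $T$, a test of admissibility, and a rule that turns it into a move. Assume the following.*

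- *The test and the rule depend only on the history and on the bids of the agents in $T$.*
- *An admissible candidate remains admissible when an unselected agent of $T$ improves its bid.*
- *The strategy plays the first admissible candidate, and stays idle if no candidate is admissible.*

*Then the strategy is loser-independent.*

**Proof.** When an unselected agent $i$ improves its bid, the set of admissible candidates can only grow, and every newly admissible candidate contains $i$. If no candidate is admissible afterwards, then none was before. If the first admissible candidate afterwards does not contain $i$, then it was also the first one before, and it yields the same move. ∎

We next treat the approximation ratio. A *stay* is a maximal period that an item spends in one bin. The *credit* of a stay is the weight of the item just before the stay began, minus the latest rebate set during the stay. Credits are nonnegative and never decrease. Let $K_j$ be the total credit of all past and present stays in bin $j$. For $\rho\ge1$, define the *balance* of the bin as
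$$\Pi_j^{\rho}=(\rho-1)K_j+\rho\, r(H_j).$$

**Definition 2.6.** A strategy for bin $j$ is *$\rho$-safe* if, whatever moves the other bins make, it stays idle only when
$$u(O)\le \Pi_j^\rho\qquad\text{for every }O\in I_j .$$

For later use, note that
$$\gamma\,\Pi_j^{\rho}\le\Pi_j^{\gamma\rho}\qquad\text{for every }\gamma\ge1. \tag{2}$$

**Theorem 2.7.** *If the strategy of every bin is $\rho$-safe, then algorithm IterativeRepacking has approximation ratio at most $\rho+\epsilon$.*

**Proof.** All quantities refer to the end of the execution. Let $S$ be the set of packed items, and put $\mathrm{ALG}=v(S)$, $K=\sum_jK_j$ and $R=r(S)$.

Consider the successive stays of an item $i\in S$. The first begins at weight $v_i$. By (1), each later stay begins at a weight no larger than the last rebate of the preceding stay. The credits of these stays therefore sum to at most $v_i-r_i$. It follows that $K+R\le \mathrm{ALG}$, and so
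$$\sum_j\Pi_j^\rho=(\rho-1)(K+R)+R\le(\rho-1)\mathrm{ALG}+R .$$

Let $O_1,\dots,O_m$ be an optimal assignment. We have $u_i\le v_i$ for every item, with equality outside $S$. Every bin is idle, so (1) and safety give
$$\mathrm{OPT}\le\sum_{i\in S}(v_i-u_i)+\sum_j u(O_j)\le\big((1+\epsilon)\mathrm{ALG}-R\big)+\big((\rho-1)\mathrm{ALG}+R\big)=(\rho+\epsilon)\mathrm{ALG}.\qquad∎$$

### 2.4 Applications

**Iterative packing.** Let each bin move at most once. It packs the set that an $\alpha$-approximation algorithm chooses among the items of positive weight, and sets all rebates to 0. After this move $\alpha K_j\ge u(O)$ for all $O\in I_j$, so the strategy is $(\alpha+1)$-safe. If the single bin algorithm is monotone and loser-independent in the sense of [5], then Definition 2.3 holds. This is the mechanism of [5]. The additive $\epsilon$ disappears here, because $u_i=r_i=0$ for all packed items.

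**Small items.** Fix $s<1$ and one bin of the generalized assignment problem, and write $w_i$ for the sizes in that bin. Call the numbers $(1+\epsilon)^k$, $k\in\mathbb Z$, *levels*.

Consider the following strategy. It stays idle while the load of the bin exceeds $1-s$. Otherwise its candidates are the pairs $(\lambda,i)$, where $\lambda$ is a level and $i$ is an item outside the bin, ordered by decreasing $\lambda$ and then by index. A candidate is admissible if $w_i\le s$ and $u_i\ge\lambda w_i$. The corresponding move packs $i$ and sets the rebate of every item $h$ in the bin to $\lambda w_h$.

After a move at level $\lambda$, every item with $w_h\le s$ satisfies $u_h<(1+\epsilon)\lambda w_h$ from then on. Later moves therefore have level at most $\lambda$, and so they never raise a rebate. The strategy is loser-independent by Lemma 2.5.

**Corollary 2.8.** *For fixed $s<1$ and $\epsilon'>0$, there is a deterministic polynomial-time truthful mechanism for generalized assignment whose ratio is $1/(1-s)+\epsilon'$ on instances in which every $w_{ij}$ is at most $s$ or greater than 1.*

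**Proof.** We show that the strategy is $\rho$-safe for $\rho=(1+\epsilon)/(1-s)$. Suppose that it is idle, and let $O$ be feasible.

If the load is at most $1-s$, then every outside item that fits in the bin has weight 0. Hence $u(O)\le r(H_j)\le\Pi_j^\rho$. Otherwise let $\lambda$ be the level of the last move. Then
$$u(O)\le(1+\epsilon)\lambda=\rho\lambda(1-s)\le\rho\, r(H_j)\le\Pi_j^\rho .$$
Now apply Theorems 2.2, 2.4 and 2.7 with a sufficiently small $\epsilon$. ∎

This application is mainly an illustration. The real difficulty comes from items that take up a large part of a bin.

## 3 The Generalized Assignment Problem

We now construct a safe strategy for one knapsack of capacity 1 with arbitrary sizes $w_i$. Throughout this section we use the constants
$$\rho=1.879,\quad c=\rho-1=0.879,\quad \beta=0.5323,\quad\theta=0.896,\quad\kappa=0.213,\quad\delta=0.394,$$
together with $\epsilon=10^{-4}$ and $\gamma=(1+\epsilon)^2$. They satisfy
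$$\rho\beta\ge1,\qquad c\theta+\kappa\ge1,\qquad c(\theta-\kappa)\ge\tfrac35,\qquad\theta-\beta>\kappa . \tag{3}$$
As before, a level is an integer power of $1+\epsilon$.

### 3.1 The strategy

A level $\lambda$ serves as an estimate of the largest weight of a feasible set. The main move packs a bundle of weight about $\lambda$, with rebates proportional to the sizes. As items are taken away, the balance then decreases at most linearly with the load. This is good enough unless the free space is too small for one very valuable item, or for each item of a very valuable pair. We deal with these two possibilities by giving single items and pairs lower thresholds, $\beta\lambda$ and $\theta\lambda$, so that they are packed first.

A single item causes no trouble, because its departure frees all the space that it used. In a pair, we give the rebate to one item, the *anchor*. The other item, which uses at most half of the space, gets rebate 0 and never moves again. If the anchor leaves, we *retire* its partner and start over in the remaining space.

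Formally, the strategy works in a sequence of *compartments*. A compartment has a capacity $C$, which is the space not occupied by retired items, and a parameter $\mu$. The first compartment has $C=1$ and $\mu=\infty$. The strategy begins in the open mode.

---
**Algorithm 2** KnapsackStrategy

Every candidate uses only items that are outside the bin and have positive weight. Candidates of the same type and level are ordered lexicographically by the indices of their items, with sets compared by their characteristic vectors. The first admissible candidate is played.

**Open mode.** The list starts with the guard candidates.

- *Guard:* an item $i$ with $w_i\le C$ and $u_i\ge\mu/4$. Its rebate is $\mu/4$.

The list continues with the following three types, for each level $\lambda$ in decreasing order.

- *Single:* an item $i$ with $w_i\le C$ and $u_i\ge\beta\lambda$. Its rebate is $\beta\lambda$.
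- *Pair:* an anchor $a$ and another item $b$ such that $w_a+w_b\le C$, $w_b\le C/2$, $u_a\ge\kappa\lambda$ and $u_a+u_b\ge\theta\lambda$. The rebates are $r_a=\kappa\lambda$ and $r_b=0$.
- *Bulk:* a set $T$ with $w(T)\le C$ such that $u_i\ge\delta\lambda w_i/C$ for all $i\in T$, and
$$\sum_{i\in T}\left\lfloor\frac{u_i-\delta\lambda w_i/C}{\epsilon\lambda/n}\right\rfloor\ \ge\ \frac{(1-\delta)n}{\epsilon}. \tag{4}$$
The rebates are $r_i=\delta\lambda w_i/C$.

**After a guard or single move.** Stay idle while the item is in the bin. When it leaves, return to the open mode in the same compartment.

**After a pair move at level $\lambda$.** Stay idle while the anchor is in the bin. When it leaves, retire $b$ and enter the open mode in a new compartment, with capacity $C-w_b$ and parameter $\mu=\lambda$.

**After a bulk move at level $\lambda$.** Enter the *fill mode* permanently. Let $xC$ be the current total size of the items in the bin that are not retired. The candidates are:

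- *Fill:* an item $i$ with $w_i\le(1-x)C$ and $u_i\ge\delta\lambda w_i/C$. Its rebate is $\delta\lambda w_i/C$.

---

In the open mode, the bin contains only retired items. They have weight 0 and total size $1-C$. It follows that every move above is feasible. The first compartment has no admissible guard candidates, since $\mu=\infty$ there.

**Lemma 3.1.** *KnapsackStrategy is loser-independent, and its responses can be computed in polynomial time.*

**Proof.** The mode and its parameters are determined by the history. Each test and each rebate involves only these parameters and the items of the candidate. Each test continues to hold if a weight increases or a size decreases. So Lemma 2.5 applies, provided that there is a first admissible candidate whenever there is an admissible one.

This needs an argument only in the open mode. Let $u_{\max}$ be the largest weight of an item of size at most $C$. If there is no such item, or if $u_{\max}=0$, then nothing is admissible. Otherwise, some single candidate is admissible at every level up to $u_{\max}/\beta$. On the other hand, an admissible candidate of level $\lambda$ has weight at least $\beta\lambda$, because $\theta\ge\beta$ and $1-\delta\ge\beta$. So nothing is admissible above level $nu_{\max}/\beta$. The first admissible candidate therefore exists, and only $O(\log(n+1)/\epsilon)$ levels need to be examined. Positive weights are multiples of $\epsilon v_i$ and are at most $v_i$, so these levels have polynomial encoding length.

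Guard, single, pair and fill candidates can be enumerated. For bulk candidates, keep the items with $u_i\ge\delta\lambda w_i/C$, and regard the summands in (4) as nonnegative integer profits. For every suffix of the item order and every integer target up to $\lceil(1-\delta)n/\epsilon\rceil$, dynamic programming finds the minimum size of a subset of the suffix that reaches the target. Using this table, one scan over the items finds the lexicographically first admissible set, if there is one. ∎

### 3.2 The performance guarantee

We first record what is known once a level has been chosen.

**Lemma 3.2.** *Suppose that a single, pair or bulk move at level $\lambda$ is made in a compartment with parameters $C$ and $\mu$. From then on, the following hold.*

*(a) Every item with $w_i\le C$ has $u_i\le\gamma\beta\lambda$ and $u_i<\mu/4$.*

*(b) Every two distinct items with $w_a+w_b\le C$ have $u_a+u_b\le\gamma\theta\lambda$.*

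*(c) Every set with $w(O)\le C$ has $u(O)\le\gamma\lambda$.*

**Proof.** Weights never increase, so it suffices to consider the moment before the move. At that moment all items of positive weight are outside the bin. No guard candidate is admissible, and neither is any candidate of level $\lambda'=(1+\epsilon)\lambda$. In particular, every item with $w_i\le C$ has $u_i<\mu/4$ and $u_i<\beta\lambda'$. This proves (a).

For (b), name the items so that $w_b\le w_a$, which gives $w_b\le C/2$. If $u_a+u_b\ge\theta\lambda'$, then each of the two weights exceeds $(\theta-\beta)\lambda'>\kappa\lambda'$. The pair would then be admissible at level $\lambda'$, a contradiction.

For (c), let $T=\{i\in O:u_i\ge\delta\lambda'w_i/C\}$. This set violates (4) at level $\lambda'$. Each rounding in (4) loses less than 1, and hence
$$\sum_{i\in T}\left(u_i-\delta\lambda'w_i/C\right)\le(1-\delta+\epsilon)\lambda' .$$
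The corresponding terms for $O\setminus T$ are negative, and $w(O)\le C$. Therefore $u(O)\le(1+\epsilon)\lambda'=\gamma\lambda$. ∎

The balance $\Pi_j^\rho$ is a sum of nonnegative contributions, one for each stay in the bin. A stay contributes $c$ times its credit, plus $\rho$ times its rebate if the item is still present. We attribute each stay to the compartment in which it began. Let $\Pi_t$ denote the total contribution of compartment $t$ and all later compartments, so that $\Pi_1=\Pi_j^\rho$.

**Lemma 3.3.** *Suppose that the strategy is idle in the fill mode of compartment $t$, whose capacity is $C$. Then $u(O)\le\gamma\Pi_t$ for every $O$ with $w(O)\le C$.*

**Proof.** Let $\lambda$ be the level of the bulk move. By (4), the stays begun by that move have total credit at least $(1-\delta)\lambda$. The rebates of the items now in the bin sum to $\delta\lambda x$. Hence $\Pi_t\ge\lambda L(x)$, where
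$$L(x)=c(1-\delta)+\rho\delta x=0.532674+0.740326\,x .$$
We show that $u(O)\le\gamma\lambda L(x)$.

Call an item *blocked* if $w_i>(1-x)C$. Every unblocked item satisfies $u_i\le\delta\lambda w_i/C$. For an item in the bin, this follows from (1) and the choice of rebates. For an item outside the bin, it holds because no fill candidate is admissible. Let $k$ be the number of blocked items in $O$.

*Case I: $k=0$.* Then $u(O)\le\delta\lambda\le\lambda L(x)$.

*Case II: $k=1$.* The unblocked items of $O$ have total size at most $xC$. By Lemma 3.2(a),
$$u(O)\le\gamma\beta\lambda+\delta\lambda x\le\gamma\lambda L(x),$$
where we use $\beta\le c(1-\delta)$.

*Case III: $k\ge2$ and $x\ge0.64$.* Here $L(x)\ge L(0.64)>1$, and Lemma 3.2(c) gives the bound.

*Case IV: $k\ge2$ and $x<0.64$.* Each blocked item has size more than $0.36C$, so $k=2$. The two blocked items fit together, so $x>1/2$, and the unblocked items of $O$ have total size at most $(2x-1)C$. By Lemma 3.2(b),
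$$u(O)\le\gamma\theta\lambda+\delta\lambda(2x-1)\le\gamma\lambda\,(0.502+0.788\,x).$$
Finally, $L(x)-(0.502+0.788\,x)=0.030674-0.047674\,x$, which is positive for $x\le0.64$. ∎

To pass from a compartment to the preceding one, we need to divide a feasible set into two parts of comparable weight.

**Lemma 3.4.** *Let $u(O)\le\tau$, and suppose that $u_i\le\tau/4$ for every $i\in O$. Then $O$ can be partitioned into two sets, each of weight at most $3\tau/5$.*

**Proof.** We may assume that $u(O)>3\tau/5$. Sort the items by nonincreasing weight, and take the shortest prefix of weight at least $2\tau/5$. Its complement has weight at most $3\tau/5$.

If the prefix has at most two items, its weight is at most $\tau/2$. Otherwise, its last item is preceded by at least two items that are no lighter and have total weight below $2\tau/5$. The last item then weighs less than $\tau/5$, and the prefix weighs less than $3\tau/5$. ∎

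**Theorem 3.5.** *KnapsackStrategy is $\gamma\rho$-safe.*

**Proof.** Consider a moment at which the strategy is idle. We claim that every compartment $t$ created so far, with parameters $C$ and $\mu$, satisfies at least one of the following.

- (A) The strategy is waiting on an item that was packed by a guard move of compartment $t$. In this case $\Pi_t\ge\rho\mu/4$.
- (B) Every item with $w_i\le C$ has $u_i<\mu/4$, and every set with $w(O)\le C$ has $u(O)\le\gamma\Pi_t$.

The first compartment has no guard moves, so it must then satisfy (B). Together with (2), this proves the theorem. We establish the claim by backward induction on $t$.

Suppose first that $t$ is the current compartment. If the strategy is waiting after a guard move, then (A) holds. If it is idle in the open mode, then all items of size at most $C$ have weight 0, and (B) holds. In each remaining case, a single, pair or bulk move has been made at some level $\lambda$, so the first part of (B) follows from Lemma 3.2(a). We verify the second part.

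- *The strategy is waiting after a single move.* By (3), $\Pi_t\ge\rho\beta\lambda\ge\lambda$. Lemma 3.2(c) gives the bound.
- *The strategy is waiting after a pair move.* The two stays have total credit at least $(\theta-\kappa)\lambda$, and the anchor is present. By (3),
$$\Pi_t\ge c(\theta-\kappa)\lambda+\rho\kappa\lambda=(c\theta+\kappa)\lambda\ge\lambda .$$
Lemma 3.2(c) applies again.
- *The strategy is in the fill mode.* This is Lemma 3.3.

Now suppose that $t$ is an earlier compartment. Its last move was a pair move at some level $\lambda$, and the anchor has since left. Compartment $t+1$ has capacity $C'\ge C/2$ and parameter $\lambda$. The credit of the pair remains, so (3) gives
$$\Pi_t\ge\tfrac35\lambda+\Pi_{t+1}. \tag{5}$$
We prove (B) for compartment $t$. Its first part again follows from Lemma 3.2(a). For the second part, let $w(O)\le C$.

*Case I: compartment $t+1$ satisfies (A).* By (5), $\Pi_t\ge(3/5+\rho/4)\lambda\ge\lambda$, and Lemma 3.2(c) gives the bound.

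*Case II: compartment $t+1$ satisfies (B), and $O$ contains an item of size greater than $C'$.* This item has weight at most $\gamma\beta\lambda\le\frac35\gamma\lambda$ by Lemma 3.2(a). The other items of $O$ have total size at most $C-C'\le C'$, so their total weight is at most $\gamma\Pi_{t+1}$. By (5), $u(O)\le\gamma\Pi_t$.

*Case III: compartment $t+1$ satisfies (B), and all items of $O$ have size at most $C'$.* By (B) for compartment $t+1$, each of these items has weight below $\lambda/4$. By Lemma 3.2(c), $u(O)\le\gamma\lambda$. So Lemma 3.4, with $\tau=\gamma\lambda$, divides $O$ into two parts of weight at most $\frac35\gamma\lambda$ each. One of the parts has size at most $C/2\le C'$, and hence weight at most $\gamma\Pi_{t+1}$. By (5),
$$u(O)\le\tfrac35\gamma\lambda+\gamma\Pi_{t+1}\le\gamma\Pi_t.\qquad∎$$

**Proof of Theorem 1.1.** Run IterativeRepacking with KnapsackStrategy in every bin. There are at most $n/\epsilon$ moves, and by Lemma 3.1 each is found in polynomial time. By Lemma 3.1 and Theorem 2.4, the algorithm is monotone with respect to both values and sizes. Theorem 2.2 therefore supplies truthful payments for both kinds of agents. By Theorems 3.5 and 2.7, the approximation ratio is at most $\gamma\rho+\epsilon<1.8795$. ∎

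## 4 Limitations of the Approach

We do not claim that $1.88$ is the best ratio that the framework allows. However, no choice of safe strategies reaches $e/(e-1)$, and some structure in the bin constraints is needed to get below 2. The next theorem limits only the guarantee of Theorem 2.7. It is not a lower bound for arbitrary truthful mechanisms.

**Theorem 4.1.** *If a strategy is $\rho$-safe on all knapsack instances, then $\rho+\epsilon>1.754$. If a strategy is $\rho$-safe on all downward closed families, then $\rho+\epsilon\ge2$.*

**Proof.** Put $c=\rho-1$. The strategy controls the first bin. There is also a second bin, in which every set is feasible, and whose moves we choose.

For the first claim, take $2k$ small items of size $1/k$ and value $1/k$, and one large item of size 1 and value $b<1/\rho$. Let the first bin move until it becomes idle. At least $k$ small items are still unselected, so safety requires $\Pi_1^\rho\ge1$. A bin that holds only the large item has balance at most $\rho b<1$. The bin therefore holds a nonempty set of small items. Since $K_1+r(H_1)\le1$, we obtain
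$$1\le\Pi_1^\rho\le c+r(H_1),\qquad\text{and hence}\qquad K_1\le1-r(H_1)\le c .$$

Fix an item $z\in H_1$. Let the second bin take every small item of positive weight other than $z$, with rebate 0. The first bin now has no possible move, because $z$ blocks the large item. By (1), its remaining rebates sum to at most $1/k+\epsilon$. Safety, applied to the large item, gives
$$b\le c^2+\rho(1/k+\epsilon).$$
Letting $k\to\infty$ and $b\to1/\rho$, we get $\rho(\rho-1)^2+\rho^2\epsilon\ge1$. If $\rho+\epsilon\le1.754$, the left side is at most $\rho-0.246\rho^2$. This expression is increasing on $[1,1.754]$ and is less than 1 at the right endpoint, a contradiction.

For the second claim, take two disjoint blocks of $k$ items of value $1/k$ each. A set is feasible for the first bin if it lies within one block. When the first bin becomes idle, at least one block is untouched, so $\Pi_1^\rho\ge1$. As before, the bin is nonempty and $K_1\le c$. Fix $z\in H_1$, and let the second bin take all other items of positive weight in the block of $z$, with rebate 0. The first bin cannot move, and safety applied to the untouched block gives
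$$1\le c^2+\rho(1/k+\epsilon).$$
Letting $k\to\infty$ yields $\rho(\rho+\epsilon-2)\ge0$. ∎

Both instances exploit a packed item of negligible value that blocks a valuable alternative. Finding a monotone way to discard such items seems the most promising step toward the ratio $e/(e-1)$.
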